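\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\title{Covering cubic grids with paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many segments must a polygonal path have if it visits every point of the $n\times n\times n$ grid? For axis-parallel paths the answer is $\frac32n^2+O(n)$, and Keszegh asked what happens when all directions are allowed. We show that, unlike in the plane, the leading term changes: $\frac{31}{21}n^2+O(n)$ segments suffice. We also show that the counting bound $n^2$ is not asymptotically tight, since every covering path, and even every covering tree, has at least $1.033n^2-O(n)$ segments. In dimension $d$, our lower bound shows that the factor by which the optimum exceeds $n^{d-1}$ is $1+\Theta(1/d)$ for large $n$. The lower bounds come from linear programming duality, and the upper bound from an explicit construction.
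\end{abstract}

\section{Introduction}

The nine dots puzzle asks for a polygonal path with four segments that passes through all points of a $3\times3$ grid. Its well-known solution leaves the square and uses a diagonal, and no axis-parallel solution exists. The same question can be posed for any grid, and it is a basic instance of the problem of visiting a point set with few turns~\cite{KKM94,CM98,BBDHV09,DGKT14}. We begin by fixing the terminology.

\begin{mydef}
Let $\Gamma_n^d=\{1,\dots,n\}^d$. A \emph{covering path} of $\Gamma_n^d$ is a polygonal path in $\R^d$ that contains every point of $\Gamma_n^d$. A \emph{covering tree} is a tree drawn in $\R^d$, with segments as edges, that contains every point of $\Gamma_n^d$. The vertices may lie anywhere in $\R^d$, and segments may cross.

We write $h_d(n)$ for the least number of segments in a covering path, and $t_d(n)$ for the least number of edges in a covering tree. We write $a_d(n)$ for the least number of segments in a covering path all of whose segments are axis-parallel.
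\end{mydef}

A segment contains at most $n$ grid points. On the other hand, we can cover the grid by $n^{d-1}$ parallel segments and link each of them to the next. Hence
\begin{equation}\label{eq:trivial}
n^{d-1}\le t_d(n)\le h_d(n)\le a_d(n)\le 2n^{d-1}-1.
\end{equation}

In the plane, the upper bound in~\eqref{eq:trivial} is almost the truth for all three problems. Kranakis, Krizanc and Meertens~\cite{KKM94} showed that $a_2(n)=2n-1$, and $t_2(n)=h_2(n)=2n-2$ for all $n\ge3$; see Keszegh~\cite{K14}. Thus arbitrary directions save exactly one segment, however large the grid is.

In higher dimensions the axis-parallel problem is well understood. Kranakis, Krizanc and Meertens constructed a covering path of $\Gamma_n^3$ with $\frac32n^2+O(n)$ segments. Following work of Collins and Moret~\cite{CM98}, it was shown by Bereg, Bose, Dumitrescu, Hurtado and Valtr~\cite{BBDHV09} that this is optimal, that is,
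\begin{equation}\label{eq:axis3}
a_3(n)=\tfrac32n^2+O(n).
\end{equation}
They also proved that, for every fixed $d\ge3$,
\begin{equation}\label{eq:axisd}
\Bigl(1+\frac1d-o(1)\Bigr)n^{d-1}\le a_d(n)\le\Bigl(1+\frac1{d-1}+o(1)\Bigr)n^{d-1}.
\end{equation}

Much less is known once other directions are allowed. Keszegh~\cite[Section 3]{K14} asked what becomes of~\eqref{eq:axis3} for paths with segments of any direction, and for trees. Paths of this kind have recently been studied by Pessolano and Rip\`a~\cite{PR26}, who give counting bounds and treat small grids. As far as we know, the best leading terms have remained the ones that follow from~\eqref{eq:trivial} and~\eqref{eq:axis3}, namely $n^2\le t_3(n)\le h_3(n)\le\frac32n^2+O(n)$. This leaves two extreme possibilities. The extra directions could be asymptotically useless, as they are in the plane, or they could be so useful that the counting bound is asymptotically attained.

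\medskip

In this paper we rule out both. Our first result shows that in three dimensions the extra directions save a positive proportion of the segments.

\begin{thm}\label{thm:upper}
We have $h_3(n)\le\frac{31}{21}n^2+O(n)$. In particular, $a_3(n)-h_3(n)\ge\frac1{42}n^2-O(n)$.
\end{thm}

Our second result improves the leading term of the lower bound in~\eqref{eq:trivial}. It holds in every dimension, and it applies to trees as well as paths.

\begin{thm}\label{thm:lower}
Fix an integer $d\ge3$ and a real number $0<s<1$. Then
\begin{equation}\label{eq:lower}
t_d(n)\ge\frac{2\,(2d-s^{2d-1})}{(2d-1)(3-s)}\,n^{d-1}-O(n^{d-2}).
\end{equation}
In particular:
\begin{enumerate}[label=(\alph*)]
\item $t_3(n)\ge1.033\,n^2-O(n)$;\label{item:three}
\item $t_d(n)\ge\bigl(1+\frac{1-\ln2}{4d}\bigr)n^{d-1}-O(n^{d-2})$.\label{item:general}
\end{enumerate}
\end{thm}

By part~\ref{item:general} and~\eqref{eq:axisd}, for every $d\ge3$ and all sufficiently large $n$, the ratios $t_d(n)/n^{d-1}$ and $h_d(n)/n^{d-1}$ lie between $1+\frac1{14d}$ and $1+\frac2d$. Their excess over $1$ is therefore determined up to an absolute constant factor. We do not determine the leading constant itself, even for $d=3$, where our bounds are $1.033$ and $\frac{31}{21}\approx1.476$.

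\medskip

We describe the linear program behind the lower bound in Section~\ref{sec:lp}, and we use it to prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The construction for Theorem~\ref{thm:upper} is given in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} lists some open problems.

\section{The linear programming framework}\label{sec:lp}

A standard way to bound a covering number from below is to relax the problem to a linear program and exhibit a feasible solution of the dual. For covers of grids by lines, this has been done, for example, in~\cite{ABFV,BBDdB}. Applied to single segments, the method cannot improve on~\eqref{eq:trivial}, because $n^{d-1}$ parallel segments do cover the grid. To take connectivity into account, we cover by pairs of adjacent segments instead.

\begin{mydef}
A \emph{hinge} is the union of two segments of positive length that have a common endpoint. The two segments are allowed to be collinear.
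\end{mydef}

Let $\Gamma$ be a finite subset of $\R^d$, and let $\cH$ be the finite family of all intersections of $\Gamma$ with a hinge. The fractional problem of covering $\Gamma$ by hinges has a variable $u(H)\ge0$ for each $H\in\cH$. It asks to minimise $\sum_Hu(H)$ subject to $\sum_{H\ni P}u(H)\ge1$ for all $P\in\Gamma$. Its dual has a weight $w(P)$ for each point, and, writing $w(S)=\sum_{P\in S\cap\Gamma}w(P)$, it reads as follows.
\begin{align*}
&\text{maximise}\quad w(\Gamma)\\
&\text{subject to}\quad w(H)\le1\quad\text{for all }H\in\cH,\\
&\phantom{\text{subject to}}\quad w(P)\ge0\quad\text{for all }P\in\Gamma.
\end{align*}

We only need weak duality, which we state without normalising the weights.

\begin{prop}\label{prop:dual}
Let $w\colon\Gamma\to\R_{\ge0}$ and $W>0$ be such that $w(H)\le W$ for every hinge $H$. Then every tree that covers $\Gamma$ has at least $2w(\Gamma)/W-1$ edges.
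\end{prop}

\begin{proof}
We first claim that the edges of any tree can be split into adjacent pairs and at most one further edge. If there are at least two edges, root the tree, and let $v$ be a leaf of maximum depth, with parent $u$. If $u$ has another child $v'$, then $v'$ is also a leaf, and we pair $uv$ with $uv'$. Otherwise $u$ is not the root, and we pair $uv$ with the edge from $u$ to its parent. In both cases the remaining edges form a tree, and the claim follows by induction.

A covering tree with $e$ edges is thus contained in a union of $\lceil e/2\rceil$ hinges. These hinges cover $\Gamma$, so $w(\Gamma)\le\lceil e/2\rceil W\le(e+1)W/2$.
\end{proof}

\section{Grids of arbitrary dimension}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We translate the grid so that its centre is the origin, and call the result $\Gamma$. For $0<x\le1$, let
\[
Q_x=\Gamma\cap\Bigl[-\frac{xn}2,\frac{xn}2\Bigr]^d .
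\]
Then $Q_1=\Gamma$. Each coordinate takes between $xn-1$ and $xn+1$ values on $Q_x$, and any two of these values differ by an integer.

Concentric boxes also appear in the lower bounds for axis-parallel paths~\cite{BBDHV09}. The following lemma shows what they give when the directions are unrestricted. Informally, a hinge can contain two nearly full lines of $Q_x$ only if one of its segments runs close to a facet of $Q_x$, and then that segment misses all the much smaller cubes.

\begin{lem}\label{lem:hinge}
For every hinge $H$ there is a number $p\ge0$ such that, for all $0<x\le1$,
\[
|H\cap Q_x|\le xn+2+\mathbf 1_{p\le x}\cdot\frac{(x+p)n}2 .
\]
\end{lem}

\begin{proof}
Let $H=\sigma\cup\sigma'$, let $P$ be the common endpoint, and let $u$ and $v$ be direction vectors of $\sigma$ and $\sigma'$ pointing away from $P$. Some coordinate is injective on any given segment, so every segment contains at most $xn+1$ points of $Q_x$. We consider three cases.

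\medskip
\emph{Case 1: $u$ and $v$ have different supports.} We may assume that $u_j=0\ne v_j$ for some $j$. Put $p=2|P_j|/n$. The $j$th coordinate equals $P_j$ on all of $\sigma$. If $p>x$, then $\sigma$ misses $Q_x$, and so $|H\cap Q_x|\le xn+1$.

Suppose that $p\le x$. The points of $\sigma'\cap Q_x$ have distinct $j$th coordinates. These all lie in $[P_j,xn/2]$ or all lie in $[-xn/2,P_j]$, and both intervals have length at most $(x+p)n/2$. Hence $|\sigma'\cap Q_x|\le(x+p)n/2+1$. Adding $|\sigma\cap Q_x|\le xn+1$ gives the bound.

\medskip
\emph{Case 2: one of the two vectors has nonzero entries of different absolute values.} Say $|v_i|>|v_j|>0$. Two grid points on $\sigma'$ differ by at least $1$ in the $j$th coordinate. In the $i$th coordinate they therefore differ by an integer of absolute value greater than $1$, and so by at least $2$. It follows that $|\sigma'\cap Q_x|\le xn/2+1$, and the bound holds with $p=0$.

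\medskip
\emph{Case 3: neither of the previous cases applies.} After scaling, $u$ and $v$ lie in $\{-1,0,1\}^d$ and have the same support. If $u=v$, then $H$ is a segment. Otherwise $u_j=-v_j\ne0$ for some $j$, and the $j$th coordinate is injective on $H$. Either way $|H\cap Q_x|\le xn+1$, and the bound holds with $p=0$.
\end{proof}

We now take a mixture of the indicator functions of the cubes $Q_x$, chosen so that the contribution of the last term in Lemma~\ref{lem:hinge} is the same for a whole range of values of $p$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n\ge s^{-2}$. Let $\mu$ be the measure on $[s^2,1]$ that consists of an atom of mass $1$ at $x=1$ together with the density $\frac12x^{-3/2}$. For $s^2\le p\le1$ we have
\begin{equation}\label{eq:moments}
\mu([p,1])=p^{-1/2}\qquad\text{and}\qquad\int_{[p,1]}x\,d\mu(x)=2-p^{1/2}.
\end{equation}
Define the weight of a point $P\in\Gamma$ by
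\[
w(P)=\mu\bigl(\{x:P\in Q_x\}\bigr)=\max\Bigl\{\frac{2\|P\|_\infty}n,\;s^2\Bigr\}^{-1/2}.
\]
Thus $w(S)=\int|S\cap Q_x|\,d\mu(x)$ for every set $S$. In particular, the total weight is
\begin{equation}\label{eq:total}
w(\Gamma)\ge\int(xn-1)^d\,d\mu(x)=\Bigl(1+\frac{1-s^{2d-1}}{2d-1}\Bigr)n^d-O(n^{d-1}).
\end{equation}

Next we bound the weight of a hinge. For $p\ge0$, set
\[
I(p)=\int\mathbf 1_{p\le x}\,(x+p)\,d\mu(x).
\]
If $s^2\le p\le1$, then~\eqref{eq:moments} gives $I(p)=2-p^{1/2}+p\cdot p^{-1/2}=2$. If $p<s^2$, then $I(p)\le I(s^2)=2$, and if $p>1$, then $I(p)=0$. Integrating the inequality of Lemma~\ref{lem:hinge} against $\mu$, we find that every hinge $H$ satisfies
\begin{equation}\label{eq:hingeweight}
w(H)\le(2-s)n+\frac2s+\frac n2\,I(p)\le(3-s)n+\frac2s .
\end{equation}
Now~\eqref{eq:lower} follows from~\eqref{eq:total},~\eqref{eq:hingeweight} and Proposition~\ref{prop:dual}.

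\medskip
For part~\ref{item:three}, take $d=3$ and $s=0.85$. Then $s^5<0.444$, so the leading coefficient in~\eqref{eq:lower} exceeds $2\cdot5.556/10.75>1.033$.

For part~\ref{item:general}, write $k=2d-1$ and take $s=2^{-1/k}$. Then $s^k=\frac12$ and $1-s\le(\ln2)/k$. The leading coefficient is therefore at least
\[
\frac{2k+1}{2k+\ln2}=1+\frac{1-\ln2}{4d-2+\ln2}\ge1+\frac{1-\ln2}{4d}. \qedhere
\]
\end{proof}

\section{Three-dimensional grids}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. By a \emph{column} we mean a set of $n$ grid points on a vertical line.

Our starting point is the axis-parallel construction of Kranakis, Krizanc and Meertens~\cite{KKM94}. One covers the outer part of each horizontal layer by a spiral, which leaves a vertical prism. The prism is then covered column by column, at a cost of two segments per column: one for the column itself, and one to reach the next column. The segments of the second kind cover nothing new.

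We will put these linking segments to use, by making them cover a smaller prism inside the first one. The columns of the smaller prism then cost nothing. Through each of them we use four vertical planes. The links in one of these planes are horizontal, and they cover the top and the bottom of the column. The links in the other three planes are steep, and they divide the middle of the column among themselves according to the height modulo $6$.

\subsection{Spirals and zigzags}

We need two kinds of planar paths. The first is the usual spiral.

\begin{lem}\label{lem:spiral}
Let $a,b,r$ be positive integers with $2r<\min\{a,b\}$. There is a path with $4r$ segments that covers all points of an $a\times b$ grid outside its central $(a-2r)\times(b-2r)$ subgrid.
\end{lem}

\begin{proof}
For $i=1,\dots,r$ in turn, move from the current position to $(a+1-i,i)$, then to $(a+1-i,b+1-i)$, then to $(i,b+1-i)$, and then to $(i,i+1)$. Starting from $(1,1)$, the $i$th round covers the boundary of the rectangle $[i,a+1-i]\times[i,b+1-i]$.
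\end{proof}

The second path alternates between columns on the two sides of a central block, and its links pass through that block. We state the lemma with the dimensions in which it will be used.

\begin{lem}\label{lem:zigzag}
Let $q$ and $c$ be integers with $1\le c\le5q$, put $n=42q$ and $m=4q+c$, and let $\kappa$ and $\kappa'$ be residues modulo $6$. In the plane with coordinates $(t,z)$, consider the vertical lines
\[
L_i\colon\ t=c+1-5q-i\qquad\text{and}\qquad R_i\colon\ t=5q+i\qquad(1\le i\le m).
\]
There is a path with fewer than $4m$ segments that covers
\begin{enumerate}[label=(\roman*)]
\item all points with $1\le z\le n$ on these $2m$ lines, and\label{item:columns}
\item all integer points with $1\le t\le c$ and $9q<z\le33q$ for which $z\equiv\kappa$ or $z\equiv\kappa'\pmod6$.\label{item:block}
\end{enumerate}
\end{lem}

\begin{proof}
If $(t,z)$ is an integer point with $1\le t\le c$ and $9q<z\le33q$, then $b=z-6t$ is congruent to $z$ modulo $6$ and satisfies $9q-6c+1\le b\le33q-6$. This range consists of $6(m-1)$ consecutive integers. Let $b_1<\dots<b_{m-1}$ be those congruent to $\kappa$, so that
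\[
9q-6c+6j-5\le b_j\le9q-6c+6j ,
\]
and let $\ell_j$ be the line $z=6t+b_j$. The lines $\ell_1,\dots,\ell_{m-1}$ contain all the points in~\ref{item:block} with $z\equiv\kappa$.

If $i\ge j$, then $\ell_j$ meets $L_i$ at height
\begin{equation}\label{eq:low}
6(c+1-5q-i)+b_j\le6-21q+6(j-i)<1 .
\end{equation}
If $i+j\ge m$, then $\ell_j$ meets $R_i$ at height
\begin{equation}\label{eq:high}
6(5q+i)+b_j\ge39q-6c+6(i+j)-5\ge63q-5>n .
\end{equation}

The reflection $t\mapsto c+1-t$ exchanges $L_i$ with $R_i$ and preserves the range $1\le t\le c$. Repeating the above for $\kappa'$ and reflecting, we obtain lines $\ell'_1,\dots,\ell'_{m-1}$ of slope $-6$ that contain all the points in~\ref{item:block} with $z\equiv\kappa'$. The line $\ell'_j$ meets $R_i$ below height $1$ if $i\ge j$, and it meets $L_i$ above height $n$ if $i+j\ge m$.

We start the path on $L_1$ at height $n$. For $j=1,\dots,m-1$ in turn, we add four segments:
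\begin{itemize}
\item down $L_j$ until it meets $\ell_j$;
\item up $\ell_j$ until it meets $R_{m-j}$;
\item down $R_{m-j}$ until it meets $\ell'_{m-j}$;
\item up $\ell'_{m-j}$ until it meets $L_{j+1}$.
\end{itemize}
To finish, we go down $L_m$ to height $1$, across to $R_m$, and up $R_m$ to height $n$. In total there are $4m-1$ segments.

By~\eqref{eq:low},~\eqref{eq:high} and their reflected versions, every vertical segment contains the whole range $1\le z\le n$. Each $L_i$ and each $R_i$ carries such a segment, which gives~\ref{item:columns}. Each of the lines $\ell_j$ and $\ell'_j$ is traversed from a point with $t\le0$ to a point with $t>c$, or in the opposite direction, which gives~\ref{item:block}.
\end{proof}

\subsection{The construction}

It is enough to cover the grid by several paths, since they can then be joined at the cost of one extra segment each.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
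The function $h_3$ is nondecreasing, and increasing $n$ by less than $84$ changes $n^2$ by $O(n)$. We may therefore assume that $n=42q$ with $q$ even. All intervals in this proof are intervals of integers. Let
\[
C=[1,5q],\qquad C^-=[1-9q,0],\qquad C^+=[5q+1,14q],\qquad B=C^-\cup C\cup C^+ .
\]
Let $A$ be obtained by extending $B$ by $19q/2$ integers at each end. Then $|B|=23q$ and $|A|=42q$, and we may take the grid to be $A\times A\times[1,n]$, with coordinates $(x,y,z)$.

We identify each column with the pair $(x,y)$ below it. The $25q^2$ columns in $C\times C$ are called \emph{inner}. The other $(529-25)q^2=504q^2$ columns in $B\times B$ are called \emph{outer}. We use the following paths.

\begin{enumerate}[label=(\roman*)]
\item In each of the $n$ horizontal layers, take the spiral of Lemma~\ref{lem:spiral} with $r=19q/2$. Each has $38q$ segments, and together they cover all columns outside $B\times B$.\label{step:layers}

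\item For each $y_0\in C$, apply Lemma~\ref{lem:spiral} with $r=9q$ to the grid $B\times\{y_0\}\times[1,n]$. The spiral has $36q$ segments and covers the $18q$ outer columns in $(C^-\cup C^+)\times\{y_0\}$. It also covers all points with $z\le9q$ or $z>33q$ in the inner columns of its plane.\label{step:xplanes}

\item For each $x_0\in C$, apply Lemma~\ref{lem:zigzag} in the plane $x=x_0$, with $t=y$, $c=5q$ and $\{\kappa,\kappa'\}=\{0,1\}$. The lines $L_i$ and $R_i$ are the outer columns in $\{x_0\}\times(C^-\cup C^+)$.\label{step:yplanes}

\item For each integer $e$ with $|e|<5q$, apply Lemma~\ref{lem:zigzag} in the plane $x-y=e$, with $t=\min\{x,y\}$, $c=5q-|e|$ and $\{\kappa,\kappa'\}=\{2,3\}$. Here $m=9q-|e|$. The inner columns of this plane are those with $t\in[1,c]$. Its columns in $C^+\times C^+$ are those with $t\in[5q+1,14q-|e|]$, and these are $R_1,\dots,R_m$. Its columns in $C^-\times C^-$ are those with $t\in[1-9q,-|e|]$, and these are $L_1,\dots,L_m$.\label{step:diagonal}

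\item Repeat~\ref{step:diagonal} with $\{\kappa,\kappa'\}=\{4,5\}$, and reflect the resulting paths by the map $y\mapsto5q+1-y$. This map preserves $C$ and exchanges $C^-$ with $C^+$, so the lines $L_i$ and $R_i$ now lie in $C^-\times C^+$ and $C^+\times C^-$.\label{step:antidiagonal}

\item Cover each outer column that was not named in~\ref{step:xplanes}--\ref{step:antidiagonal} by a single vertical segment.\label{step:rest}
\end{enumerate}

We check that these paths cover the grid. The columns outside $B\times B$ are covered in~\ref{step:layers}, and the outer columns in~\ref{step:xplanes}--\ref{step:rest}. Each inner column lies in one plane from each of~\ref{step:xplanes}--\ref{step:antidiagonal}. Its points with $z\le9q$ or $z>33q$ are covered in~\ref{step:xplanes}. Each of its other points is covered in~\ref{step:yplanes},~\ref{step:diagonal} or~\ref{step:antidiagonal}, depending on the residue of $z$ modulo $6$.

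It remains to count the segments. Step~\ref{step:layers} uses $42q\cdot38q=1596q^2$ of them. No outer column is named twice in~\ref{step:xplanes}--\ref{step:rest}. Indeed, the planes within any one of the steps~\ref{step:xplanes}--\ref{step:antidiagonal} are parallel, and different steps draw their outer columns from different blocks of the partition of $B\times B$ into nine products of $C^-$, $C$ and $C^+$.

Every path in~\ref{step:xplanes}--\ref{step:antidiagonal} has at most twice as many segments as it has outer columns. A column in~\ref{step:rest} also costs two segments, once we include the segment that joins it to the next path. Apart from those in~\ref{step:rest}, there are only $O(q)$ paths to be joined. Consequently
\[
h_3(n)\le1596q^2+2\cdot504q^2+O(q)=2604q^2+O(q)=\frac{31}{21}n^2+O(n).
\]
The second assertion of the theorem now follows from~\eqref{eq:axis3}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

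We have shown that, for covering paths and trees of the three-dimensional grid with unrestricted directions, neither the counting bound nor the axis-parallel optimum gives the right leading term. The main problem left open is to find that term.

\begin{ques}
Does $h_3(n)/n^2$ converge as $n\to\infty$, and if so, what is its limit?
\end{ques}

We do not expect either of our constants to be optimal. The construction wastes the links in step~\ref{step:rest}. The linear program, for its part, ignores the fact that crossing families of segments tend to cover some points twice.

\medskip

Our lower bound applies to trees, while our construction is a path. In the plane, branching saves nothing~\cite{K14}, and we do not know whether it helps in space.

\begin{ques}
Is $h_3(n)-t_3(n)=o(n^2)$?
\end{ques}

Finally, Theorem~\ref{thm:upper} is specific to three dimensions. For large $d$, the lower bound of Theorem~\ref{thm:lower} and the upper bound in~\eqref{eq:axisd} still differ by a constant factor in their excess over $n^{d-1}$.

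\begin{ques}
Is it true that, for every $d\ge4$, there is some $\varepsilon>0$ such that $h_d(n)\le(1-\varepsilon)a_d(n)$ for all large $n$?
\end{ques}

\end{document}
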